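\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}^2}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the vortex-wave system by duality]{A duality proof of uniqueness for the vortex-wave system with constant vorticity near the point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lacave and Miot: the vortex-wave system has exactly one Eulerian solution if the initial vorticity is constant near the point vortex. Uniqueness is obtained by transporting test functions along a Lipschitz field and applying the linear Gronwall lemma. The vorticity need not have compact support.
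\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interaction of a point vortex with a bounded vorticity in a planar ideal fluid. Without the point vortex, the vorticity $\om$ and the velocity $v$ obey the Euler equations
\begin{equation*}
\partial_t\om+\diver(v\om)=0,\qquad v=K*\om,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation*}
where $(x_1,x_2)^\perp=(-x_2,x_1)$. By Yudovich's theory \cite{Y}, these have a unique global solution with vorticity in $L^1\cap L^\infty$. In the vortex-wave system of Marchioro and Pulvirenti \cite{MP}, a Dirac mass at a point $z(t)$ is added to the vorticity. The point moves with the velocity $v$, and contributes the singular field $K(x-z(t))$ to the transport of $\om$. We use the notion of solution of \cite[Definition 1.2]{LM}, with $\R^+=[0,\infty)$.

\begin{definition}[Eulerian solutions]\label{def}
Let $\om_0\in L^1\cap L^\infty(\RR)$ and $z_0\in\RR$. Given $\om\in L^\infty(\R^+,L^1\cap L^\infty(\RR))$ and $z\in C(\R^+,\RR)$, set
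\begin{equation*}
v=K*\om,\qquad u(t,x)=v(t,x)+K(x-z(t)).
\end{equation*}
The pair $(\om,z)$ is a global Eulerian solution with initial data $(\om_0,z_0)$ if
\begin{gather}
\int_0^\infty\!\!\int_{\RR}\om\,(\partial_t\psi+u\cdot\na\psi)\,dx\,dt=-\int_{\RR}\om_0\,\psi(0)\,dx,\label{weak}\\
z(t)=z_0+\int_0^t v(s,z(s))\,ds\label{ode}
\end{gather}
for all $\psi\in C_c^\infty(\R^+\times\RR)$ and all $t\ge0$.
\end{definition}

Marchioro and Pulvirenti constructed global Lagrangian solutions, in which $\om$ is carried by a flow, and suggested that uniqueness should hold when $\om_0$ is constant near $z_0$. Starovoitov \cite{S} confirmed this for Lipschitz $\om_0$. Lacave and Miot \cite[Theorem 1.4]{LM} then proved the following statement for compactly supported $\om_0$.

\begin{theorem}\label{main}
Let $z_0\in\RR$, and let $\om_0\in L^1\cap L^\infty(\RR)$ be equal to a constant $\alpha$ on a ball $B(z_0,R_0)$, $R_0>0$. Then there is exactly one global Eulerian solution with initial data $(\om_0,z_0)$.
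\end{theorem}

Their proof has two stages. They first extend the renormalization theory of DiPerna and Lions \cite{DL} to the field $u$, and deduce that $\om$ stays constant near the vortex. They then perform an energy estimate on the equation for the velocity. A Lagrangian alternative to the second stage, due to a referee, is outlined in \cite[Section 4.1]{LM}. Recently Meyer \cite{M} proved uniqueness under the weaker condition $|\om_0(x)-\alpha|=O(|x-z_0|^\gamma)$ with $\gamma>2$, and remarked that compact support is inessential. His argument is considerably longer, and starts from the Lagrangian representation that \cite{LM} derives from renormalization.

Our aim is an elementary proof of Theorem \ref{main}. We keep the two stages, but obtain both from one identity, in which $\om$ is never regularized and is not required to be carried by a flow. Cutting off $K$ at scale $\e$ changes $v$ by $O(\e)$ and produces a field with Lipschitz constant $O(\ln(1/\e))$. A test function transported by that field has gradient $O(\e^{-Ct})$. Inserting it in \eqref{weak} therefore leaves an error $O(\e^{1-Ct})$, which tends to zero on a time interval of fixed length. Applied to one solution, this shows that the vorticity stays constant near the vortex. Applied to two solutions, it gives a linear Gronwall inequality for their distance.

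Several ingredients are borrowed. Testing against solutions of an approximate adjoint equation is the classical duality method. Measuring the difference of two solutions against Lipschitz functions goes back to Dobrushin's work \cite{D} on Vlasov equations with Lipschitz kernels; see Loeper \cite{L} for transport distances in Yudovich's theorem. The limit $\e\to0$ plays the role of Yudovich's limit $p\to\infty$. The bound on the distance from a trajectory to the vortex in Proposition \ref{plateau} is that of \cite{MP}, applied here to a regularized field. The second identity of Lemma \ref{cancel} is the referee's observation in \cite[Section 4.1]{LM}.

Section \ref{sec:ex} contains the kernel estimates and, for completeness, a proof of existence. Uniqueness is proved in Section \ref{sec:un}, and Section \ref{sec:fin} compares the argument with earlier ones.

\section{Kernel estimates and existence}\label{sec:ex}

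We write $\|f\|=\|f\|_{L^1}+\|f\|_{L^\infty}$, and $\rightharpoonup$ for weak-$*$ convergence in $L^\infty(\RR)$. The space $C^1_b$ consists of the bounded $C^1$ functions with bounded first derivatives. Matrices carry the operator norm, and integrals without a domain are over $\RR$.

Fix a smooth $\chi:\R^+\to[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$, and set
\begin{equation*}
K_\e(x)=\chi(|x|/\e)\,K(x),\qquad 0<\e\le 1/e.
\end{equation*}
This field is smooth, odd and divergence-free, and $x\cdot K_\e(x)=0$.

\begin{lemma}\label{kernel}
There is an absolute constant $C_0\ge1$ such that, for $f\in L^1\cap L^\infty(\RR)$,
\begin{equation}\label{ker}
|K|*|f|\le\|f\|,\qquad |K-K_\e|*|f|\le\e\|f\|,\qquad |\na K_\e|*|f|\le C_0\ln(1/\e)\|f\|
\end{equation}
everywhere. Moreover, if $\sup_n\|f_n\|<\infty$, $f_n\rightharpoonup f$ and $x_n\to x$, then
\begin{equation}\label{cont}
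G*f_n(x_n)\to G*f(x)\qquad\text{for } G=K_\e,\ \na K_\e,\ K.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds hold because $\int_{B(0,\rho)}|K|=\rho$ and $|K|\le1$ outside $B(0,1)$. Next, $\na K_\e$ vanishes on $B(0,\e/2)$ and $|\na K_\e(x)|\le C|x|^{-2}$. Its integral over $B(0,1)$ is thus at most $2\pi C\ln(2/\e)$, and it is bounded by $C$ elsewhere. This gives the third bound.

The convergence \eqref{cont} is clear for continuous $G$ with compact support. It extends to $K_\e$ and $\na K_\e$, which are uniform limits of such functions, and then to $K$ by the second bound.
\end{proof}

Existence does not require $\om_0$ to be constant anywhere. It is known from \cite{MP} and \cite[Theorem 1.3]{LM}, and also follows from a standard compactness argument.

\begin{proof}[Proof of existence in Theorem \ref{main}]
For $0<h\le1/e$, let $t_h=h\lfloor t/h\rfloor$. Starting from $(\om_0,z_0)$, define $(\om^h,z^h)$ successively on the intervals $[kh,(k+1)h)$ by
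\begin{equation*}
v^h(t)=K_h*\om^h(t_h),\qquad \dot z^h=v^h(t,z^h),\qquad u^h=v^h+K_h(\cdot-z^h),
\end{equation*}
with $\om^h$ transported by the flow of $u^h$. On each interval $v^h$ is already known, and $u^h$ is bounded, divergence-free, and smooth and Lipschitz in $x$. Hence $\|\om^h(t)\|=\|\om_0\|$, and $(\om^h,u^h)$ satisfies \eqref{weak}. By \eqref{ker}, $\|v^h(t)\|_{L^\infty}$ and $\|\om^hu^h(t)\|_{L^1}$ are bounded independently of $t$ and $h$.

It follows that $z^h$ and $t\mapsto\int\om^h(t)\f$, for each $\f\in C_c^\infty(\RR)$, are Lipschitz uniformly in $h$. Ascoli's theorem and a diagonal extraction give a sequence $h\to0$ along which, for every $t$,
\begin{equation*}
z^h(t)\to z(t),\qquad \om^h(t)\rightharpoonup\om(t),\qquad \om^h(t_h)\rightharpoonup\om(t).
\end{equation*}
Here $z$ is continuous, $\om$ is weak-$*$ continuous, and $\|\om(t)\|\le\|\om_0\|$. By Lemma \ref{kernel}, $v^h(t,x_h)\to v(t,x)$ whenever $x_h\to x$, so \eqref{ode} follows by dominated convergence. Since $\|K-K_h\|_{L^1}\le h$ and translations are continuous in $L^1_{\rm loc}$, we also have $u^h(t)\to u(t)$ in $L^1_{\rm loc}$. The space integral in \eqref{weak} thus converges for each $t$, and dominated convergence in $t$ proves \eqref{weak}.
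\end{proof}

\section{Uniqueness of Eulerian solutions}\label{sec:un}

Let $M\ge1$ bound $\|\om(t)\|$, for almost every $t$, for each of the solutions under consideration. We set
\begin{equation*}
L=C_0M,\qquad \tau=\frac1{8L},
\end{equation*}
and work on $[0,\tau]$. Since $\tau$ depends only on $M$, the argument can then be repeated.

\subsection{Transported test functions}

Let $(\om,z)$ be an Eulerian solution. We start with the usual choice of a representative that is continuous in time. By \eqref{ker}, $\|\om u\|_{L^1(\RR)}\le2M^2$. Testing \eqref{weak} with products $\theta(t)\f(x)$ shows that $\int\om(t)\f$ agrees almost everywhere with a Lipschitz function of $t$, equal to $\int\om_0\f$ at $t=0$. Using a countable dense family of $\f$, we modify $\om$ on a null set of times so that it is weak-$*$ continuous, $\om(0)=\om_0$, and $\|\om(t)\|\le M$ for all $t$. A cut-off in time then gives, for every $t$,
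\begin{equation}\label{slice}
\int\om(t)\psi(t)-\int\om_0\psi(0)=\int_0^t\!\!\int\om\,(\partial_s\psi+u\cdot\na\psi)\,dx\,ds.
\end{equation}
As $\om$ and $\om u$ are integrable on $[0,t]\times\RR$, truncating and mollifying $\psi$ extends \eqref{slice} to all $\psi\in C^1_b([0,t]\times\RR)$. By \eqref{cont}, $v$ is continuous in $(t,x)$, so $z$ is $C^1$.

Given $0<r<1/e$, take $\e\in(0,r)$ so small that
\begin{equation}\label{Lambda}
\La:=L\ln(1/\e)\ge M\|\na K_r\|_{L^\infty},
\end{equation}
and note that $e^{\La\tau}=\e^{-1/8}$. We shall always let $\e\to0$ with $r$ fixed. Consider the divergence-free field
\begin{equation}\label{b}
b(s,x)=(K_\e*\om)(s,x)+K_r(x-z(s)).
\end{equation}
By Lemma \ref{kernel}, $b$ and $\na b$ are bounded and continuous, and $|\na b|\le2\La$. Thus $b$ has a classical $C^1$ flow, which preserves Lebesgue measure. Let $X_{t,s}(x)$ be the position at time $t$ of the trajectory passing through $x$ at time $s$.

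\begin{lemma}\label{dual}
Let $t\in[0,\tau]$ and $\f\in C^1_b(\RR)$ with $|\na\f|\le1$. Set $\f_s=\f\circ X_{t,s}$ for $0\le s\le t$. Then
\begin{equation}\label{grad}
|\na\f_s|\le e^{2\La(t-s)}.
\end{equation}
If $(\bar\om,\bar z)$ is any Eulerian solution with data $(\om_0,z_0)$, possibly $(\om,z)$ itself, and $\bar u$ is its total velocity, then
\begin{equation}\label{id}
\int\bar\om(t)\f-\int\om_0\f_0=\int_0^t\!\!\int\bar\om\,(\bar u-b)\cdot\na\f_s\,dx\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Gronwall's lemma gives $|\na X_{t,s}|\le e^{2\La(t-s)}$, hence \eqref{grad}. The function $\f_s(x)$ is constant along trajectories, so $\partial_s\f_s=-b\cdot\na\f_s$. It therefore belongs to $C^1_b([0,t]\times\RR)$, and \eqref{slice} for $\bar\om$ becomes \eqref{id}.
\end{proof}

\subsection{The vorticity stays constant near the point vortex}

\begin{proposition}\label{plateau}
If $\om_0=\alpha$ on $B(z_0,R)$ with $0<R\le1/e$, then $\om(t)=\alpha$ almost everywhere on $B(z(t),R^2)$ for all $t\in[0,\tau]$.
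\end{proposition}

\begin{proof}
Let $\f$ be a $C^1$ function with $|\na\f|\le1$ and compact support in the punctured ball $B(z(t),R^2)\setminus\{z(t)\}$. Choose $r\in(0,1/e)$ such that $r<|x-z(t)|^2$ on $\supp\f$, and define $b$ by \eqref{b}. We claim that
\begin{equation}\label{annulus}
\supp\f_s\subset\{x:\ r<|x-z(s)|<R\},\qquad 0\le s\le t.
\end{equation}

Let $X(s)$ be a trajectory of $b$ with $X(t)\in\supp\f$, and put $d(s)=|X(s)-z(s)|$. Recall that $K_r(X-z)$ is orthogonal to $X-z$. As long as $r<d<R$, we therefore have
\begin{equation*}
|d'|\le|(K_\e*\om)(X)-(K*\om)(z)|\le3Md+Ld\ln(1/d)\le4Ld\ln(1/d).
\end{equation*}
For the middle inequality, we replaced both kernels by $K_d$, at a cost of $M(\e+2d)$, and used the gradient bound in \eqref{ker}. Thus $\ln\ln(1/d)$ varies by at most $4L\tau=1/2<\ln2$, which gives
\begin{equation*}
d(t)^2\le d(s)\le d(t)^{1/2}.
\end{equation*}
Since $r<d(t)^2$ and $d(t)^{1/2}<R$, the function $d$ cannot reach $r$ or $R$ as $s$ decreases from $t$ to $0$. This proves \eqref{annulus}.

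By \eqref{annulus} at $s=0$ and preservation of measure, $\int\om_0\f_0=\alpha\int\f_0=\alpha\int\f$. By \eqref{annulus} again, on $\supp\f_s$ we have $u-b=(K-K_\e)*\om$, which is bounded by $M\e$. Lemma \ref{dual} now yields
\begin{equation*}
\Big|\int(\om(t)-\alpha)\f\Big|\le M^2\tau\,\e\,e^{2\La\tau}=M^2\tau\,\e^{3/4}.
\end{equation*}
Let $\e\to0$. As $\f$ is arbitrary, the proposition follows.
\end{proof}

Where the vorticity is constant, the singular part of the kernel has no effect.

\begin{lemma}\label{cancel}
If $f\in L^1\cap L^\infty(\RR)$ is constant on $B(a,r)$, then for all $\f\in C^1(\RR)$,
\begin{equation*}
K*f(a)=K_r*f(a),\qquad \int f(x)\,(K-K_r)(x-a)\cdot\na\f(x)\,dx=0.
\end{equation*}
\end{lemma}

\begin{proof}
The field $K-K_r$ is integrable and odd, and vanishes outside $B(0,r)$. This gives the first identity. On each circle centered at $a$, the second integrand is a constant multiple of the tangential derivative of $\f$, so its integral over the circle is zero.
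\end{proof}

\subsection{Proof of uniqueness in Theorem \ref{main}}

Let $(\om_1,z_1)$ and $(\om_2,z_2)$ be Eulerian solutions with data $(\om_0,z_0)$. Put $\tilde\om=\om_1-\om_2$, $\tilde z=z_1-z_2$, and
\begin{equation*}
W(t)=\sup\Big\{\int\tilde\om(t)\f:\ \f\in C^1_b(\RR),\ |\na\f|\le1\Big\},\qquad D(t)=W(t)+|\tilde z(t)|.
\end{equation*}
We have $W(0)=0$, and \eqref{slice} with $\psi=\f$ shows that $W$ is finite and $4M^2$-Lipschitz.

Let $R=\min(R_0,1/e)$ and $r=R^2$. By Proposition \ref{plateau}, Lemma \ref{cancel} applies to $f=\om_i(s)$ and $a=z_i(s)$ for all $s\in[0,\tau]$. Take $\e$ and $\La$ as in \eqref{Lambda}, and let $t\in[0,\tau]$.

\medskip
\noindent\textbf{Step 1. The point vortices.} The first identity of Lemma \ref{cancel} gives
\begin{equation*}
\dot z_1-\dot z_2=(K_r*\tilde\om)(z_1)+\big[(K_r*\om_2)(z_1)-(K_r*\om_2)(z_2)\big].
\end{equation*}
The first term is bounded by $\|\na K_r\|_{L^\infty}W$, by the definition of $W$, and the second by $M\|\na K_r\|_{L^\infty}|\tilde z|$. Hence, by \eqref{Lambda},
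\begin{equation}\label{estz}
|\tilde z(t)|\le\La\int_0^tD(s)\,ds.
\end{equation}

\medskip
\noindent\textbf{Step 2. The vorticities.} Let $b$ be the field \eqref{b} built from $(\om_1,z_1)$, and let $\f$ be as in the definition of $W$. Write \eqref{id} for both solutions, with the same $\f_s$, and subtract. The second identity of Lemma \ref{cancel} allows us to replace $K(\cdot-z_i)$ by $K_r(\cdot-z_i)$ in $u_i$. We obtain
\begin{equation*}
\int\tilde\om(t)\f=\int_0^t(I_1+I_2+I_3)\,ds,
\end{equation*}
where
\begin{align*}
I_1&=\int\big[\om_1\,\big((K-K_\e)*\om_1\big)-\om_2\,\big((K-K_\e)*\om_2\big)\big]\cdot\na\f_s\,dx,\\
I_2&=\int\om_2\,\big[K_r(x-z_1)-K_r(x-z_2)\big]\cdot\na\f_s\,dx,\\
I_3&=\int\om_2\,(K_\e*\tilde\om)\cdot\na\f_s\,dx.
\end{align*}
By \eqref{ker}, \eqref{Lambda} and \eqref{grad},
\begin{equation*}
|I_1|\le2M^2\e\,e^{2\La(t-s)},\qquad |I_2|\le\La|\tilde z(s)|\,e^{2\La(t-s)}.
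\end{equation*}
By Fubini's theorem, $I_3=\int\tilde\om(s)\Psi$, where
\begin{equation*}
\Psi(y)=\int\om_2(s,x)\,K_\e(x-y)\cdot\na\f_s(x)\,dx.
\end{equation*}
This function belongs to $C^1_b$, and $|\na\Psi|\le\La e^{2\La(t-s)}$ by \eqref{ker} and \eqref{grad}. Thus $|I_3|\le\La W(s)\,e^{2\La(t-s)}$. Taking the supremum over $\f$, we find
\begin{equation}\label{estW}
W(t)\le\int_0^te^{2\La(t-s)}\big(2M^2\e+\La D(s)\big)\,ds.
\end{equation}

\medskip
\noindent\textbf{Step 3. Conclusion.} Adding \eqref{estz} and \eqref{estW} shows that $E(t)=e^{-2\La t}D(t)$ satisfies
\begin{equation*}
E(t)\le2M^2\tau\e+2\La\int_0^tE(s)\,ds.
\end{equation*}
By Gronwall's lemma,
\begin{equation*}
D(t)\le2M^2\tau\,\e\,e^{4\La\tau}=2M^2\tau\sqrt\e,\qquad 0\le t\le\tau.
\end{equation*}
Since $D$ does not depend on $\e$, it vanishes, and the two solutions agree on $[0,\tau]$.

Their common vorticity at time $\tau$ equals $\alpha$ on $B(z_1(\tau),R^2)$. By \eqref{slice}, their translates in time by $\tau$ are Eulerian solutions with the same data and the same bound $M$. The argument therefore applies again with the same $\tau$, and by induction the solutions agree on every interval $[k\tau,(k+1)\tau]$. \qed

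\section{Final remarks and comments}\label{sec:fin}

\subsection{Comparison with earlier proofs}

The proof in \cite{LM} uses the commutator lemma of \cite{DL} and renormalization across the singularity. It also needs an equation for the velocity containing a Dirac mass, a justification of the energy identity, interior estimates for harmonic functions, and the Calder\'on--Zygmund inequality with its growth in $p$. None of these is used above.

The Lagrangian routes through \cite[Sections 4.1 and 4.2]{LM} avoid the energy estimate, but still rest on renormalization. They further require the flow of a non-Lipschitz field, the fact that every weak solution is carried by this flow, and an Osgood-type comparison of two flows, such as those given in \cite{CS,DrL} for the Euler equations. The second of these is a theorem in its own right even without a point vortex; see \cite{BC,AB}. Here Lemma \ref{dual} replaces all the linear theory and also supplies the comparison of two solutions. The only flows involved are those of bounded Lipschitz fields.

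\subsection{The role of the hypothesis}

The comparison of two solutions uses the constancy of the vorticity only through Lemma \ref{cancel}. That lemma lets us keep $r$ fixed as $\e\to0$, so that $\|\na K_r\|_{L^\infty}$, which is of order $r^{-2}$, is absorbed by $\ln(1/\e)$. The argument does not cover the non-constant data treated in \cite{M}.

\end{document}
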